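\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{Uniqueness and stability of the degree one minimizer for a
$p$-Ginzburg-Landau type energy in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a $p$-Ginzburg-Landau energy on maps of the plane with nonzero
degree at infinity. For every $p>2$ we prove that the radially symmetric
solution of degree one is the only minimizer, up to translations, rotations
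and complex conjugation. The energy excess of any competitor controls the
distance of its modulus from the radial profile, with a constant independent
of $p$. We also show that the second variation is coercive modulo the
symmetries for every $p>2$. This answers a question and proves a conjecture
of Almog, Berlyand, Golovaty and Shafrir, who obtained stability for
$2<p\leq4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $p>2$, and for $u\in W^{1,p}_{\rm loc}(\R^2,\R^2)$ set
\begin{equation}
\label{eq:energy}
E_p(u)=\int_{\R^2}|\nabla u|^p+\frac12(1-|u|^2)^2\,.
\end{equation}
Maps of finite energy have a degree at infinity, and Almog, Berlyand,
Golovaty and Shafrir \cite{abgs09} proved that $E_p$ attains its minimum
among those of degree one. In \cite{abgs11} they constructed the minimizer
$u_p=f_p(r)e^{i\theta}$ within the radially symmetric class and showed that
it is stable when $2<p\leq4$. They conjectured that stability holds for all
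$p>2$, and they asked whether the minimizers of degree one are radially
symmetric. As far as we know, the conjecture has remained open for every
$p>4$, and the question for every $p>2$.

We settle both in the whole range. Our main result
(Theorem~\ref{th:min} below) says that for every $p>2$ and every finite
energy map $u$ of nonzero degree,
\begin{equation*}
E_p(u)\geq E_p(u_p)+\frac1{22}\inf_{a\in\R^2}\int_{\R^2}
\big(|u(x+a)|^2-f_p(|x|)^2\big)^2dx\,,
\end{equation*}
and that $E_p(u)=E_p(u_p)$ only if $u$ is obtained from $u_p$ by a symmetry
of the energy. In Theorem~\ref{th:stable} we prove the stability conjecture,
together with a spectral gap.

Much more is known for $p=2$, where maps of nonzero degree have infinite
energy. The stability of the radial solution in the plane was studied in
\cite{ovsi97,dfk04}. By the work of Mironescu \cite{mi96} and Sandier
\cite{sa98}, it is the only nonconstant local minimizer up to symmetries,
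and Gravejat, Pacherie and Smets \cite{gps22} proved a coercivity estimate
near its orbit. Recently, Chen, Liu, Wei and Yang \cite{clwy26} showed that
the radial solution is the minimizer on every disc, Ignat and Nguyen
\cite{in26} treated balls in all dimensions, and Liu and Zhao \cite{lz26}
classified the stable entire solutions whose modulus tends to one. For
$p>2$, global minimizers were studied as $p\to\infty$ in \cite{abgs13}, and
Di Fratta, Slastikov and Zarnescu \cite{dsz26} proved that minimizers on the
disc converge to $x/|x|$ as the core size tends to zero. We also mention the
symmetry theorem for magnetic skyrmions in \cite{dmss26}, which is proved by
a calibration.

Our proof begins as in the work of Ignat, Nguyen, Slastikov and Zarnescu
\cite{insz18} on the case $p=2$ in dimension at least seven. Convexity bounds
the energy excess from below by a quadratic form plus a quartic term.
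Dividing by the profile, a device also used in \cite{mi96}, shows that the
form is nonnegative on maps with zero mean on every circle about the origin.
In the plane the form takes negative values on radial functions, and we deal
with this in two steps. First, we place the origin so that the mean of the
competitor vanishes on one particular circle. This is the center of mass
argument of Weinberger \cite{we56} and Hersch \cite{he70}, and it controls
the radial part on a sufficiently large disc. Second, we reflect one
component of the map, as in the degree reduction of \cite{abgs09}, and
truncate it. This shows that we may assume that no larger circle is mapped
into an open half-plane bounded by a line through the origin. On such
circles the quartic term compensates for the negative part of the form.

The paper is arranged as follows. Section~\ref{sec:radial} recalls the
properties of $f_p$, adds an estimate that is uniform in $p$, and studies
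the quadratic form. In Section~\ref{sec:min} we prove that $u_p$ is the
unique minimizer. The second variation is treated in Section~\ref{sec:stab}.

\section{The radially symmetric solution}
\label{sec:radial}
In this section we collect the estimates that involve only the profile. We
fix $p>2$ and write $f=f_p$. We identify $\R^2$ with $\C$ and write
$z\cdot w=\Re(z\bar w)$ and $\T=\R/2\pi\mathbb Z$. The disc of radius $R$
about $a$ is $B_R(a)$, and $B_R=B_R(0)$. The norm $|\nabla u|$ is the
Frobenius norm.

\subsection{Known properties}
Put
\begin{equation*}
\sigma=|\nabla u_p|^{p-2}=\Big(f'^2+\frac{f^2}{r^2}\Big)^{(p-2)/2},\qquad
m=\frac2p(1-f^2)\,.
\end{equation*}
The following facts are proved in \cite[Section~2]{abgs11}. They are all
that our proofs need from that paper.

\begin{proposition}
\label{prop:known}
The map $u_p$ has finite energy. Its profile $f\in C^\infty(0,\infty)$
increases from $f(0)=0$ to $f(\infty)=1$ and solves
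\begin{equation}
\label{eq:ode}
(r\sigma f')'=\frac{\sigma f}{r}-rmf\,.
\end{equation}
We have $0<f'<f/r$ on $(0,\infty)$. The functions $f'$ and $f/r$ are
decreasing and have the same finite positive limit at $0$. Finally,
$1-f^2\sim\frac p2r^{-p}$ as $r\to\infty$.
\end{proposition}

In particular, $\sigma$ is positive, bounded and decreasing, and
\begin{equation}
\label{eq:hb}
h:=\frac{rf'}{f}\in(0,1)\,,\qquad b:=-\frac{r\sigma'}{\sigma}\geq0\,.
\end{equation}
Moreover, on every interval $[r_0,\infty)$ with $r_0>0$,
\begin{equation}
\label{eq:infty}
f\asymp1\,,\qquad \sigma\asymp r^{2-p}\,,\qquad m\asymp r^{-p}\,,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

\subsection{A lower bound for the gradient}
\begin{lemma}
\label{lem:grad}
We have $(1-f^2)^2\leq p|\nabla u_p|^p$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\psi=f/r$ and $s=f'^2+\psi^2$, so that $|\nabla u_p|^p=\sigma s$.
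Equation \eqref{eq:ode} can be written as
\begin{equation}
\label{eq:ode2}
mf=-(\sigma f')'-\sigma\psi'\,.
\end{equation}
Hence
\begin{equation*}
-\big((1-f^2)^2\big)'=2p\,mff'
=-2p\big(\sigma'f'^2+\sigma f'f''+\sigma f'\psi'\big)\,.
\end{equation*}
Since $\sigma'\leq0$, $\psi'\leq0$, $f'\leq\psi$ and $f'^2\leq s/2$, the
right-hand side is at most
\begin{equation*}
-2p\Big(\frac12\sigma's+\sigma(f'f''+\psi\psi')\Big)=-p(\sigma s)'\,.
\end{equation*}
Both $1-f^2$ and $\sigma s$ vanish at infinity, so the lemma follows by
integration over $(r,\infty)$.
\end{proof}

To obtain estimates that do not depend on $p$, we measure the distance from
the origin by the function
\begin{equation}
\label{eq:lambda}
\lambda(r)=\frac{rf}{\sqrt{p\sigma}}\,,\qquad\text{which satisfies}\qquad
\frac{r\lambda'}{\lambda}=1+h+\frac b2\,.
\end{equation}
It increases strictly from $0$ to $\infty$. We define $R_1<R_2$ by
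\begin{equation}
\label{eq:radii}
\lambda(R_1)=\frac{11}{10}\,,\qquad \lambda(R_2)=\frac{11}{10}\,e^{\pi/2}\,.
\end{equation}
As $e^\pi>23$, we have
\begin{equation}
\label{eq:large}
\frac56\lambda^2\geq1\ \text{ for }r\geq R_1\,,\qquad
\frac9{10}\lambda^2\geq25\ \text{ for }r\geq R_2\,.
\end{equation}

\subsection{A quadratic form}
Let $\XX$ be the space of those $w\in H^1_{\rm loc}(\R^2,\C)$ for which
$\sigma|\nabla w|^2+m|w|^2$ is integrable. For $w\in\XX$ set
\begin{equation*}
Q(w;D)=\int_D\sigma|\nabla w|^2-m|w|^2\,,\qquad Q(w)=Q(w;\R^2)\,.
\end{equation*}
For any map $w$ we write
\begin{equation*}
w_0(r)=\frac1{2\pi}\int_0^{2\pi}w(re^{i\theta})\,d\theta\,,\qquad
w^\perp=w-w_0\,.
\end{equation*}
We shall express $Q(w)$ in terms of $v=w/f$ and the density
\begin{equation*}
q(v)=\sigma f^2\Big(|v_r|^2+\frac{|v_\theta|^2-|v|^2}{r^2}\Big)\,.
\end{equation*}
On every circle about the origin, the integral of $q(v)$ is the sum of the
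integrals of $q(v_0)$ and $q(v^\perp)$. By Wirtinger's inequality, for every
$R>0$,
\begin{equation}
\label{eq:wirt}
\int_{B_R}q(v^\perp)\geq0\,,\quad\text{with equality only if }
v^\perp=Ae^{i\theta}+Be^{-i\theta}\text{ in }B_R\,,
\end{equation}
where $A,B\in\C$ are constants.

\begin{lemma}
\label{lem:split}
Let $w\in\XX$ satisfy $w_0(R_1)=0$, and let $v=w/f$. Then
\begin{equation}
\label{eq:split}
Q(w)=Q(w_0;B_{R_1})+\int_{B_{R_1}}q(v^\perp)
+\int_{\R^2\setminus B_{R_1}}q(v)\,,
\end{equation}
and the integrals converge absolutely. In particular, $Q(u_p)=0$.
\end{lemma}
\begin{proof}
For $z\in\XX$, equation \eqref{eq:ode} gives the pointwise identity
\begin{equation*}
r\big(\sigma|\nabla z|^2-m|z|^2\big)=r\,q(z/f)+\partial_r\big(\sigma h|z|^2\big)\,.
\end{equation*}
Thus, for $0<\alpha<\beta$,
\begin{equation}
\label{eq:ground}
Q(z;B_\beta\setminus B_\alpha)=\int_{B_\beta\setminus B_\alpha}q(z/f)
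+N(\beta)-N(\alpha)\,,\qquad N(r)=\sigma h\int_0^{2\pi}|z|^2d\theta\,.
\end{equation}
Suppose that $\sigma|z|^2/r^2$ is integrable near infinity, or near the
origin. Then so is $q(z/f)$, because $f|(z/f)_r|\leq|z_r|+|z|/r$. Moreover,
$\int N\,dr/r$ converges at that end, so $N\to0$ along a sequence of radii
tending to it.

By orthogonality, $w_0,w^\perp\in\XX$ and $Q(w)=Q(w_0)+Q(w^\perp)$. For
$z=w^\perp$, Wirtinger's inequality shows that $\sigma|z|^2/r^2$ is
integrable on $\R^2$. Hence \eqref{eq:ground} yields
$Q(w^\perp)=\int_{\R^2}q(v^\perp)$. For $z=w_0$ we have $N(R_1)=0$, and
$\sigma|z|^2/r^2$ is integrable near infinity by \eqref{eq:infty}. Hence
$Q(w_0;\R^2\setminus B_{R_1})=\int_{\R^2\setminus B_{R_1}}q(v_0)$. Adding
these identities gives \eqref{eq:split}. For $w=u_p$ we have
$v=e^{i\theta}$, and every term on the right vanishes.
\end{proof}

The next two lemmas control the radial part in $B_{R_1}$ and in
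$B_{R_2}\setminus B_{R_1}$.

\begin{lemma}
\label{lem:inner}
There exists $\kappa>0$ such that
$Q(z;B_{R_1})\geq\kappa\int_{B_{R_1}}|z|^2$ for all $z\in H^1_0(B_{R_1},\C)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:grad} and the bound $|\nabla u_p|^2\leq2f^2/r^2$,
\begin{equation*}
(1-f^2)^2\leq\frac{2p\sigma f^2}{r^2}=\frac{2f^4}{\lambda^2}\,.
\end{equation*}
Therefore $f^{-2}\leq1+\sqrt2/\lambda$, and
\begin{equation*}
\frac{r^2}{p\sigma}=\frac{\lambda^2}{f^2}\leq\lambda^2+\sqrt2\,\lambda\,.
\end{equation*}
At $r=R_1$ the right-hand side is less than $2.8$. The first Dirichlet
eigenvalue of $B_{R_1}$ is $j_0^2/R_1^2$, where $j_0>2.4$ is the first zero
of the Bessel function $J_0$. Since $\sigma$ is decreasing and $m\leq2/p$,
\begin{equation*}
Q(z;B_{R_1})\geq\Big(\frac{j_0^2\sigma(R_1)}{R_1^2}-\frac2p\Big)
\int_{B_{R_1}}|z|^2\geq\frac1p\Big(\frac{5.76}{2.8}-2\Big)\int_{B_{R_1}}|z|^2\,.
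\qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{lem:middle}
If $z=z(r)\in H^1((R_1,R_2),\C)$ and $z(R_1)=0$, then
$\int_{B_{R_2}\setminus B_{R_1}}q(z)\geq0$.
\end{lemma}
\begin{proof}
Let $t=\ln r$ and $t_j=\ln R_j$, and denote $d/dt$ by a dot. The function
$c=\sigma f^2$ satisfies $\dot c=(2h-b)c$, and
\begin{equation*}
\int_{B_{R_2}\setminus B_{R_1}}q(z)=2\pi\int_{t_1}^{t_2}c\,(|\dot z|^2-|z|^2)\,dt\,.
\end{equation*}
On $(t_1,t_2]$ define
\begin{equation*}
y=\cot\Big(\ln\frac{\lambda}{\lambda(R_1)}\Big)\,.
\end{equation*}
By \eqref{eq:lambda} and \eqref{eq:radii}, $y$ is smooth, $y(t_2)=0$, and
$\dot y=-(1+y^2)(1+h+b/2)$. Consequently, by \eqref{eq:hb},
\begin{equation*}
P:=-\big(\dot y+y^2+(2h-b)y+1\big)=h(1-y)^2+\frac b2(1+y)^2\geq0\,.
\end{equation*}
Expanding the square shows that
\begin{equation*}
c\,(|\dot z|^2-|z|^2)=c\,|\dot z-yz|^2+cP|z|^2+\frac{d}{dt}\big(cy|z|^2\big)\,.
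\end{equation*}
The function $cy|z|^2$ vanishes at $t_2$. It also tends to zero at $t_1$,
because $y=O\big((t-t_1)^{-1}\big)$ and
$|z(t)|^2\leq(t-t_1)\int_{t_1}^t|\dot z|^2$. Integration completes the proof.
\end{proof}

\section{Minimality of the radial solution}
\label{sec:min}
In this section we compare $u_p$ with an arbitrary map of nonzero degree.
If $E_p(u)<\infty$, then $u$ is continuous, and Morrey's inequality gives,
for each fixed $R$,
\begin{equation}
\label{eq:morrey}
\sup_{B_R(a)}|u-u(a)|\leq C_R\|\nabla u\|_{L^p(B_R(a))}\to0
\quad\text{as }|a|\to\infty\,.
\end{equation}
Since $(1-|u|^2)^2$ is integrable, it follows that $|u|\to1$ at infinity.
The degree $\deg u$ is the winding number of $u$ on all sufficiently large
circles.

\begin{theorem}
\label{th:min}
Let $p>2$, and let $u\in W^{1,p}_{\rm loc}(\R^2,\C)$ satisfy $E_p(u)<\infty$
and $\deg u\neq0$. Then there exists $a\in\R^2$ such that
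\begin{equation}
\label{eq:main}
E_p(u)\geq E_p(u_p)+\frac1{22}\int_{\R^2}
\big(|u(x+a)|^2-f_p(|x|)^2\big)^2dx\,.
\end{equation}
Moreover, $E_p(u)=E_p(u_p)$ if and only if $u$ or $\bar u$ equals
$e^{i\alpha}u_p(\cdot-a)$ for some $\alpha\in\R$ and $a\in\R^2$. In
particular, the minimizers of $E_p$ among maps of degree one are exactly the
maps $e^{i\alpha}u_p(\cdot-a)$.
\end{theorem}

We prepare the proof with three lemmas.

\subsection{Choice of a competitor and of a center}
Given $u$ as in the theorem, let $\CC(u)$ be the class of all
$w\in W^{1,p}_{\rm loc}(\R^2,\C)$ such that
\begin{equation*}
\min(|u|,1)\leq|w|\leq1\,,\qquad|\nabla w|\leq|\nabla u|\ \text{ a.e.},
\qquad\deg w=\deg u\,.
\end{equation*}
The first two conditions imply that $w$ has finite energy, and in fact that
\begin{equation}
\label{eq:gain}
E_p(u)\geq E_p(w)+\frac12\int_{\R^2}\big(|u|^2-|w|^2\big)^2\,.
\end{equation}
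Indeed, $A=1-|u|^2$ and $B=1-|w|^2$ satisfy either $A\geq B\geq0$ or $B=0$,
and in both cases $A^2-B^2\geq(A-B)^2$.

\begin{lemma}
\label{lem:max}
The minimum of $E_p$ over $\CC(u)$ is attained. Let $w$ be any minimizer,
$D$ any disc and $e$ any unit vector. If $w\cdot e>0$ on $\partial D$, then
$w\cdot e>0$ in $D$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the nearest point projection onto the closed unit disc. It is
$1$-Lipschitz, so $\Pi\circ u\in\CC(u)$. A minimizing sequence has a
subsequence that converges to some $w$, weakly in $W^{1,p}_{\rm loc}$ and
locally uniformly. The bounds on the modulus pass to the limit. So does the
bound on the gradient, which is a closed convex constraint. Choose $R$ such
that $|u|\geq1/2$ outside $B_R$. The same bound then holds for all the maps
in the sequence and for $w$, so their degrees are their winding numbers on
$\partial B_R$. Hence $w\in\CC(u)$, and $w$ is a minimizer by lower
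semicontinuity.

For the second assertion, write $w=(\xi+i\chi)e$ with $\xi,\chi$ real, and
let $\delta=\min_{\partial D}\xi>0$. Define
\begin{equation*}
\tilde w=
\begin{cases}
\Pi\big((\max(|\xi|,\delta)+i\chi)e\big)&\text{in }D\,,\\
w&\text{outside }D\,.
\end{cases}
\end{equation*}
The two definitions agree on $\partial D$. We have $|w|\leq|\tilde w|\leq1$
and $|\nabla\tilde w|\leq|\nabla w|$ a.e. Thus $\tilde w\in\CC(u)$, and
neither term of the energy density has increased. On the set
$D'=D\cap\{|\xi|<\delta\}$ we even have $|\nabla\tilde w|\leq|\nabla\chi|$
a.e. By minimality, $\nabla\xi=0$ a.e.\ in $D'$. The function
$\max(-\delta,\min(\xi,\delta))$ therefore has zero gradient in $D$. It
equals $\delta$ on $\partial D$, so $\xi\geq\delta$ in $D$.
\end{proof}

\begin{lemma}
\label{lem:center}
If $E_p(w)<\infty$ and $\deg w\neq0$, then there exists $a\in\R^2$ such that
the mean of $w$ over $\partial B_{R_1}(a)$ is zero.
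\end{lemma}
\begin{proof}
This mean is a continuous function $\Gamma(a)$, and
$\Gamma(a)-w(a)\to0$ as $|a|\to\infty$ by \eqref{eq:morrey}. Since
$|w|\to1$, the winding number of $\Gamma$ on large circles is $\deg w\neq0$.
Hence $\Gamma$ has a zero.
\end{proof}

\subsection{An inequality for closed curves}
\begin{lemma}
\label{lem:loop}
Let $v\in H^1(\T,\C)$, and suppose that there is no unit vector $e$ with
$v\cdot e>0$ on $\T$. Then
\begin{equation}
\label{eq:loop}
\int_0^{2\pi}|v'|^2-|v|^2+25(1-|v|^2)^2\,d\theta\geq0\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho=|v|$. We consider two cases.\\[2mm]
\underline{Case 1:} $\min\rho\geq1/5$.\\[2mm]
Write $v=\rho e^{i\varphi}$ with $\varphi\in H^1(0,2\pi)$. We claim that
\begin{equation*}
\int_0^{2\pi}|\varphi'|\,d\theta\geq2\pi\,.
\end{equation*}
This is clear if the winding number of $v$ is not zero. Otherwise $\varphi$
is periodic. The hypothesis then forces $\max\varphi-\min\varphi\geq\pi$,
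and the claim follows again. Since
$|v'|^2\geq\rho^2\varphi'^2\geq2|\varphi'|-\rho^{-2}$, the integral in
\eqref{eq:loop} is at least
\begin{equation*}
\int_0^{2\pi}2-\rho^{-2}-\rho^2+25(1-\rho^2)^2\,d\theta
=\int_0^{2\pi}(25-\rho^{-2})(1-\rho^2)^2\,d\theta\geq0\,.
\end{equation*}
\underline{Case 2:} $\min\rho<1/5$.\\[2mm]
We may assume that $\rho(0)<1/5$. Put $\rho_*=\sqrt{51/50}$ and
$g=\rho_*-\rho$, so that $g(0)>4/5$. We have $|v'|\geq|g'|$ and
\begin{equation*}
25(1-\rho^2)^2-\rho^2=25(\rho_*^2-\rho^2)^2-\frac{101}{100}
\geq25g^2-\frac{101}{100}\,.
\end{equation*}
Among functions with prescribed equal values at $0$ and $2\pi$, the integral
of $g'^2+25g^2$ is minimized by a multiple of $\cosh5(\theta-\pi)$. Hence
\begin{equation*}
\int_0^{2\pi}g'^2+25g^2\,d\theta\geq10\tanh(5\pi)\,g(0)^2>6.39\,.
\end{equation*}
Since $2\pi\cdot\frac{101}{100}<6.35$, inequality \eqref{eq:loop} follows.
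\end{proof}

\subsection{Minimality and uniqueness}
\begin{proof}[Proof of Theorem~\ref{th:min}]
Let $w$ be a minimizer of $E_p$ over $\CC(u)$. By Lemma~\ref{lem:center} we
may translate $u$ and $w$ by the same vector so that
\begin{equation}
\label{eq:mean}
w_0(R_1)=0\,.
\end{equation}
We shall prove \eqref{eq:main} with $a=0$. As before, let $v=w/f$.\\[2mm]
\underline{Step 1:} Reduction to the quadratic form.\\[2mm]
We have $|w|\leq1$, $m\in L^1(\R^2)$, $\nabla w\in L^p(\R^2)$ and
$\sigma\in L^{p/(p-2)}(\R^2)$. Hence $w\in\XX$. By the convexity of
$s\mapsto s^{p/2}$,
\begin{equation*}
|\nabla w|^p-|\nabla u_p|^p\geq\frac p2\,\sigma\big(|\nabla w|^2-|\nabla u_p|^2\big)\,.
\end{equation*}
For the potential we have the identity
\begin{equation*}
\frac12(1-|w|^2)^2-\frac12(1-f^2)^2
=-\frac p2\,m\,(|w|^2-f^2)+\frac12(|w|^2-f^2)^2\,.
\end{equation*}
Adding, integrating and using $Q(u_p)=0$, we obtain
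\begin{equation}
\label{eq:convex}
E_p(w)-E_p(u_p)\geq\frac p2\,Q(w)+\frac12\int_{\R^2}(|w|^2-f^2)^2\,.
\end{equation}
\underline{Step 2:} The disc $B_{R_2}$.\\[2mm]
By \eqref{eq:mean}, Lemma~\ref{lem:split} applies to $w$,
Lemma~\ref{lem:inner} applies to $w_0$, and Lemma~\ref{lem:middle} applies
to $v_0$. Together they give
\begin{equation}
\label{eq:core}
Q(w)\geq\kappa\int_{B_{R_1}}|w_0|^2+\int_{B_{R_2}}q(v^\perp)
+\int_{\R^2\setminus B_{R_2}}q(v)\,.
\end{equation}
\underline{Step 3:} The exterior of $B_{R_2}$.\\[2mm]
Let $r>R_2$. If $w\cdot e>0$ on $\partial B_r$ for some unit vector $e$,
then $w\cdot e>0$ in $B_r$ by Lemma~\ref{lem:max}, which contradicts
\eqref{eq:mean}. Thus $\theta\mapsto v(re^{i\theta})$ satisfies the
hypotheses of Lemma~\ref{lem:loop} for almost every $r>R_2$. By the
definition of $\lambda$,
\begin{multline*}
\frac p2\,q(v)+\frac9{20}(|w|^2-f^2)^2\\
=\frac p2\,\sigma f^2|v_r|^2+\frac p2\,\frac{\sigma f^2}{r^2}
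\Big[|v_\theta|^2-|v|^2+\frac9{10}\lambda^2(1-|v|^2)^2\Big]\,.
\end{multline*}
In view of \eqref{eq:large} and \eqref{eq:loop}, the bracket has a
nonnegative integral over almost every such circle. Combining this with
\eqref{eq:convex} and \eqref{eq:core}, we arrive at
\begin{multline}
\label{eq:final}
E_p(w)-E_p(u_p)\geq\frac p2\bigg[\kappa\int_{B_{R_1}}|w_0|^2
+\int_{B_{R_2}}q(v^\perp)
+\int_{\R^2\setminus B_{R_2}}\sigma f^2|v_r|^2\bigg]\\
+\frac1{20}\int_{\R^2}(|w|^2-f^2)^2\,.
\end{multline}
All four terms on the right are nonnegative, by \eqref{eq:wirt}. Now apply
the inequality
\begin{equation*}
\frac1{22}(X+Y)^2\leq\frac12X^2+\frac1{20}Y^2
\end{equation*}
to $X=|u|^2-|w|^2$ and $Y=|w|^2-f^2$. Then \eqref{eq:main} follows from
\eqref{eq:gain} and \eqref{eq:final}.\\[2mm]
\underline{Step 4:} The case of equality.\\[2mm]
Suppose that $E_p(u)=E_p(u_p)$. By \eqref{eq:gain} and \eqref{eq:final} we
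have $E_p(w)=E_p(u)$ and $|u|=|w|\leq1$. So $u$ itself belongs to $\CC(u)$
and minimizes $E_p$ there. We may therefore carry out Steps 1--3 with $w=u$,
translating again if necessary. The four terms in \eqref{eq:final} must then
vanish. By \eqref{eq:wirt}, this means that
\begin{gather*}
|v|=1\ \text{ in }\R^2\setminus\{0\}\,,\qquad v_0=0\ \text{ in }B_{R_1}\,,\\
v^\perp=Ae^{i\theta}+Be^{-i\theta}\ \text{ in }B_{R_2}\,,\qquad
v_r=0\ \text{ outside }B_{R_2}\,.
\end{gather*}
Looking at $B_{R_1}$, we see that $|Ae^{i\theta}+Be^{-i\theta}|\equiv1$, and
hence $AB=0$. Replacing $u$ by $\bar u$ if necessary, we may assume that
$B=0$ and $|A|=1$. For $0<r<R_2$ we then have $|v_0(r)+Ae^{i\theta}|=1$ for
all $\theta$, which forces $v_0(r)=0$. Thus $v=Ae^{i\theta}$ in $B_{R_2}$.
The same holds outside, because $v_r=0$ there. Hence $u=Au_p$.

The converse follows from the invariance of $E_p$ under translations,
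rotations of the target and conjugation.
\end{proof}

\begin{corollary}
For every $p>2$ and every bounded open set $\Omega\subset\R^2$, the map
$u_p$ is the unique minimizer of
$\int_\Omega|\nabla u|^p+\frac12(1-|u|^2)^2$ over $u_p+W^{1,p}_0(\Omega,\C)$.
\end{corollary}
\begin{proof}
Extend a competitor by $u_p$ outside $\Omega$. The extension has degree one.
If its energy is at most $E_p(u_p)$, it equals $e^{i\alpha}u_p(\cdot-a)$ by
Theorem~\ref{th:min}. It agrees with $u_p$ near infinity and $f$ is strictly
increasing, so $a=0$ and $e^{i\alpha}=1$.
\end{proof}

\begin{remark}
By Theorem~\ref{th:min}, the results of \cite{abgs11} on $f_p$, including
its limit as $p\to\infty$, describe all global minimizers of degree one.
For $|d|\geq2$ the theorem shows that every map of degree $d$ has energy
strictly greater than $E_p(u_p)$. We do not determine the infimum of $E_p$
in these classes.
\end{remark}

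\section{Stability for all $p>2$}
\label{sec:stab}
In this section we study the second variation of $E_p$ at $u_p$. With the
normalization of \cite{abgs11}, it is
\begin{equation}
\label{eq:J2}
J_2(\phi)=\frac p2\,Q(\phi)+\int_{\R^2}\frac{p(p-2)}2\,\sigma\,
\frac{(\nabla u_p\cdot\nabla\phi)^2}{|\nabla u_p|^2}+2(u_p\cdot\phi)^2\,.
\end{equation}
It is a bounded quadratic form on the real Hilbert space $\HH$ of all
$\phi\in H^1_{\rm loc}(\R^2,\C)$ with
\begin{equation*}
\|\phi\|_\HH^2:=\int_{\R^2}\sigma|\nabla\phi|^2+m|\phi|^2+(u_p\cdot\phi)^2<\infty\,.
\end{equation*}
This is the space used in \cite{abgs11}, with an equivalent norm. Let $\KK$
be the real span of $\partial_\theta u_p=iu_p$, $\partial_1u_p$ and
$\partial_2u_p$.

\begin{theorem}
\label{th:stable}
For every $p>2$ there exists $c_p>0$ such that
\begin{equation*}
J_2(\phi)\geq c_p\operatorname{dist}_\HH(\phi,\KK)^2\,,\quad\forall\phi\in\HH\,.
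\end{equation*}
Moreover, $J_2(\phi)=0$ if and only if $\phi\in\KK$.
\end{theorem}

\subsection{The symmetries}
With $\psi=f/r$ we have
\begin{equation}
\label{eq:modes}
\partial_1u_p=\frac{f'+\psi}2+\frac{f'-\psi}2\,e^{2i\theta}\,,\qquad
\partial_2u_p=i\,\frac{f'+\psi}2-i\,\frac{f'-\psi}2\,e^{2i\theta}\,.
\end{equation}

\begin{lemma}
\label{lem:kernel}
We have $\KK\subset\HH$, and $J_2(\phi+k)=J_2(\phi)$ for all $\phi\in\HH$
and $k\in\KK$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:known}, $u_p\in C^1(\R^2)$ and its gradient never
vanishes. It is a weak solution of the Euler-Lagrange system away from the
origin, and hence in all of $\R^2$ because $\nabla u_p$ is bounded. The
system is nondegenerate along $u_p$, so $u_p$ is smooth by elliptic
regularity. Differentiating the system along its symmetries shows that the
bilinear form of $J_2$ satisfies $J_2(k,\phi)=0$ for $k\in\KK$ and
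$\phi\in C_c^\infty(\R^2,\C)$.

Clearly $iu_p\in\HH$. For the derivatives, let $s=f'^2+\psi^2$ and rewrite
\eqref{eq:ode2} as
\begin{equation*}
\Big(1+(p-2)\frac{f'^2}s\Big)f''
=-\frac{mf}\sigma-\Big(1+(p-2)\frac{f'\psi}s\Big)\psi'\,.
\end{equation*}
Since $|\psi'|\leq r^{-2}$, we deduce from \eqref{eq:infty} and
\eqref{eq:modes} that $|\nabla^2u_p|=O(r^{-2})$ at infinity. In addition,
$\partial_ju_p$ is bounded, $|u_p\cdot\partial_ju_p|\leq f'$, and
$\int_0^\infty f'^2r\,dr\leq\int_0^\infty f'dr=1$. Hence
$\partial_ju_p\in\HH$.

It remains to see that $C_c^\infty$ is dense in $\HH$. Multiply
$\phi\in\HH$ by a standard cut-off function at scale $R\geq1$. By
\eqref{eq:infty}, the term containing the gradient of the cut-off is at most
\begin{equation*}
C\int_{r>R}\frac{\sigma}{r^2}|\phi|^2\leq C\int_{r>R}m|\phi|^2\,,
\end{equation*}
which tends to zero as $R\to\infty$. Mollification then gives density. So
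$J_2(k,\phi)=0$ for all $\phi\in\HH$, and the lemma follows.
\end{proof}

Let $\HH_0$ be the closed subspace of $\HH$ defined by
\begin{equation*}
\phi_0(R_1)=0\,,\qquad
\Im\int_0^{2\pi}\phi(R_1e^{i\theta})e^{-i\theta}\,d\theta=0\,.
\end{equation*}
Since $f'+\psi>0$, formula \eqref{eq:modes} shows that $\HH=\HH_0\oplus\KK$.

\subsection{Coercivity}
\begin{proposition}
\label{prop:lower}
Let $\phi\in\HH_0$ and $v=\phi/f$. Then
\begin{multline}
\label{eq:lower}
J_2(\phi)\geq\frac p2\bigg[\kappa\int_{B_{R_1}}|\phi_0|^2
+\int_{B_{R_1}}q(v^\perp)
+\int_{\R^2\setminus B_{R_1}}\sigma f^2|v_r|^2\bigg]\\
+\frac13\int_{\R^2}(u_p\cdot\phi)^2\,.
\end{multline}
In particular, $J_2(\phi)>0$ unless $\phi=0$.
\end{proposition}
\begin{proof}
Write $v=(\eta+i\zeta)e^{i\theta}$ with $\eta,\zeta$ real. Then
$u_p\cdot\phi=f^2\eta$, and
\begin{equation*}
\frac p2\,q(v)+\frac53(u_p\cdot\phi)^2=\frac p2\,\sigma f^2|v_r|^2
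+\frac p2\,\frac{\sigma f^2}{r^2}
\Big[|v_\theta|^2-|v|^2+\frac{10}3\lambda^2\eta^2\Big]\,.
\end{equation*}
For $r\geq R_1$ we have $\frac{10}3\lambda^2\geq4$ by \eqref{eq:large}. An
integration by parts gives
\begin{equation*}
\int_0^{2\pi}|v_\theta|^2-|v|^2+4\eta^2\,d\theta
=\int_0^{2\pi}\eta_\theta^2+(\zeta_\theta+2\eta)^2\,d\theta\geq0\,.
\end{equation*}
Now discard the nonnegative term with the factor $p-2$ in \eqref{eq:J2}, and
apply Lemmas~\ref{lem:split} and~\ref{lem:inner}. This proves
\eqref{eq:lower}.

By \eqref{eq:wirt}, all the terms on the right of \eqref{eq:lower} are
nonnegative. If they vanish, then $v=Ae^{i\theta}+Be^{-i\theta}$ in
$B_{R_1}$, and also outside, since $v_r=0$ there. The condition
$u_p\cdot\phi\equiv0$ reads $\Re(A+Be^{-2i\theta})\equiv0$, so $B=0$ and
$\Re A=0$. The second condition in the definition of $\HH_0$ gives
$\Im A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
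By Lemma~\ref{lem:kernel}, $J_2$ vanishes on $\KK$, and it suffices to show
that $J_2(\phi)\geq c_p\|\phi\|_\HH^2$ on $\HH_0$. Suppose that this fails.
Then there are $\phi^n\in\HH_0$ with $\|\phi^n\|_\HH=1$ and
$J_2(\phi^n)\to0$. We may assume that $\phi^n\rightharpoonup\phi$ in
$\HH_0$. A bounded nonnegative quadratic form is weakly lower
semicontinuous, so $J_2(\phi)=0$. By Proposition~\ref{prop:lower}, $\phi=0$.
The compactness of the Sobolev embedding and of the trace then gives
$\phi^n\to0$ in $L^2(B_{R_1})$ and in $L^2(\partial B_{R_1})$.

Let $v^n=\phi^n/f$. By \eqref{eq:lower},
\begin{equation*}
\int_{\R^2\setminus B_{R_1}}\sigma f^2|v^n_r|^2\to0\,.
\end{equation*}
On almost every ray we apply Hardy's inequality
\begin{equation*}
\int_{R_1}^\infty|z|^2r^{1-p}dr\leq\frac{2R_1^{2-p}}{p-2}|z(R_1)|^2
+\frac4{(p-2)^2}\int_{R_1}^\infty|z'|^2r^{3-p}dr
\end{equation*}
to $z=v^n$. In view of \eqref{eq:infty}, we conclude that
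$\int_{\R^2}m|\phi^n|^2\to0$. On the other hand, \eqref{eq:J2} implies
\begin{equation*}
1=\|\phi^n\|_\HH^2\leq J_2(\phi^n)+\Big(1+\frac p2\Big)\int_{\R^2}m|\phi^n|^2\,.
\end{equation*}
The right-hand side tends to zero, which is a contradiction.
\end{proof}

\end{document}
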